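\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cof}{\mathrm{cof}\,}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title[The plastic buckling paradox for Von K\'arm\'an plates]{The plastic buckling paradox for Von K\'arm\'an plates: flow theory buckles at the Hencky load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
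The flow theory of plasticity predicts buckling loads for plates that lie far above the measured ones, while Hencky's deformation theory, which ignores the loading history, agrees with them. We study this paradox for a clamped elastoplastic Von K\'arm\'an plate with small hardening modulus $k$ and an imperfection of small size $\xi$. We prove that, under compression, the evolutions of flow theory itself buckle asymptotically at the Hencky load as soon as $k\log(1/\xi)\to0$, whatever the shape of the initial deflection. For the worst imperfections the plastic strain at buckling is the Hencky strain multiplied by $\log(1/\xi)$. When $k\log(1/\xi)$ has a positive limit, we identify the law that interpolates between the two classical loads.
\end{abstract}
\maketitle

\section{Introduction}
Reduced theories for thin elastoplastic plates can be obtained from three-dimensional finite plasticity by $\Gamma$-convergence. Building on \cite{FJM} and \cite{MS}, Davoli derived a plastic Von K\'arm\'an functional in \cite{D1}, and the corresponding quasistatic evolution problem in \cite{D2}. These limits are the two classical descriptions of a plastic plate. The static functional, with no preexistent plastic strain, is Hencky's \emph{deformation theory}. The evolution problem is \emph{flow theory}.

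A main purpose of a Von K\'arm\'an model is to predict buckling, and on this point the two theories disagree. The bifurcation load of flow theory \cite{HP,Hi} can be several times larger than that of deformation theory \cite{I}. Flow theory is the physically sound one, yet the experiments side with deformation theory. This has been known since the 1940s as the \emph{plastic buckling paradox}; see \cite{Hu,Be,Sh}. Our aim is to prove that, when hardening is weak, the Hencky load is in fact the prediction of flow theory, unless the imperfections are exponentially small.

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and $\Omega:=\omega\times(-\frac12,\frac12)$. We consider the energy of \cite{D1,D2},
$$\int_\Omega Q_2\big(\sym\nabla u+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v-p\big)\,dx+\frac k2\int_\Omega|p|^2\,dx,$$
with the Von Mises dissipation $r\int_\Omega|\dot p|\,dx$. Here $u$ and $v$ are the in-plane and out-of-plane displacements, $p$ is the plastic strain, $r$ is the yield stress and $k$ is the hardening modulus. The plate is clamped, and its edge is moved so that a perfect plate would stay flat, with a uniform plastic strain of size $t$ and a uniform stress of size $\lambda=r+kt$. As $k\to0$, the bifurcation load of flow theory tends to a number $\lambda_F$ independent of $r$. If $r<\lambda_F$, the plate should therefore remain flat up to strains of order $1/k$. Deformation theory instead predicts buckling at a strain that tends to a finite limit $t_H$, hence at a load that tends to $r$.

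We give the plate an imperfection of size $\xi$. We denote by $t_b$ and $\lambda_b$ the strain and the load at which $\|\nabla v\|_{L^2}$ first exceeds a small threshold, \emph{independent of $\xi$ and $k$}. In Theorem \ref{main1} we show that, if $k\log(1/\xi)\to0$, then
\begin{equation}\label{intro1}
(1-o(1))\,t_H\log\frac1\xi\le t_b\le C\log\frac1\xi .
\end{equation}
Thus the ratio of $\lambda_b$ to the Hencky load tends to $1$. Its ratio to the bifurcation load of flow theory tends to $r/\lambda_F$, which can be arbitrarily small. Under uniaxial or equibiaxial compression this holds for every nonzero shape of the initial deflection. The upper bound is valid for all evolutions. The lower bound is valid for those that do not snap to a distant configuration. We prove that such evolutions exist, and that for small $r$ there are no others.

In Theorem \ref{main2} we obtain, for an explicit open cone of imperfections, the sharp law
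\begin{equation}\label{intro2}
\int_r^{\lambda_b}\mu(\lambda)\,d\lambda=(1+o(1))\,k\log\frac1\xi .
\end{equation}
The function $\mu$ is defined by an eigenvalue problem. It satisfies $\mu(r)=1/t_H$ and is not integrable at $\lambda_F$. Hence the lower bound in \eqref{intro1} is attained: the Hencky strain is exactly the strain over which flow theory amplifies the worst imperfection by the factor $e$. When $k\log(1/\xi)$ has a positive limit, we prove \eqref{intro2} assuming that the leading eigenvalue has constant multiplicity. This holds on every domain for an isotropic plate under equibiaxial compression. Each load between the two classical ones is then the buckling load for some exponentially small imperfection.

The idea that imperfections are responsible for the paradox is due to Onat and Drucker \cite{OD}, who studied the twisting of a cruciform column; see also \cite{HB}, and the numerical work reviewed in \cite{Sh}. In the context of dynamic buckling, Goodier \cite{G} observed that during sustained flow the curvature of the yield surface resists bending as a viscosity would (see also \cite{RV}). This is also the mechanism at work here. These studies rest on reduced models, formal linearization or computation. We know of no earlier proof of \eqref{intro1} or \eqref{intro2} for the nonlinear plate problem, in which elastic unloading and strain localization are allowed.

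The difficulty is that the evolutions are neither smooth nor known to be unique, that they must be followed for a diverging time, and that the $L^2$ control of $p$ is lost as $k\to0$. We observe that the energy inequality, written relative to the flat solution, has the form of De Giorgi's inequality for a gradient flow. Lower semicontinuity, in the spirit of \cite{SS}, then shows that small perturbations of the rate-independent evolution follow a \emph{linear viscous} flow. The clamping forces the plastic flow to be uniformly distributed in a weak sense. Together with a limiting Sobolev inequality of Van Schaftingen \cite{VS}, this rules out concentrations. Long times are handled by a blow-up argument whose limits are ancient solutions of the linear flow.

All our statements concern the plate model, and they describe the onset of buckling. We do not study the post-buckling regime, nor a simultaneous limit in the thickness.

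Section \ref{prel} introduces the model, the two classical loads and the linearized problem. Compactness and linearization are proved in Section \ref{comp}, and the growth estimates in Section \ref{grow}. Section \ref{fin} contains the main theorems and an explicit example.

\section{Preliminaries and setting of the problem}\label{prel}
We write $x=(x',x_3)$, and $\nabla$ is the gradient in $x'$. The norms of $L^2$ and $L^1$ are $\|\cdot\|$ and $\|\cdot\|_1$. The first moment of a map $f$ on $\Omega$ is $\hat f:=12\int_{-1/2}^{1/2}x_3f\,dx_3$. For every nonnegative quadratic form $Q$ one has $\int_\Omega Q(f)\ge\frac1{12}\int_\omega Q(\hat f)$.

\smallskip\noindent{\bf The plate model}\\
Let $\Sy$ be the space of symmetric $2\times2$ matrices, with the scalar product
$$\ip fg:=f:g+\tr f\,\tr g$$
and the associated norm $|\cdot|$. Thus $|f|$ is the Euclidean norm of the trace-free $3\times3$ matrix $\mathrm{diag}(f,-\tr f)$. We write $Q_2(f)=\frac12\ip{\C f}f$, where $\C$ is symmetric and positive definite on $\Sy$. If $e$ is the elastic strain, $\sigma=\C e$ represents the deviator of the plane stress $\sigma+(\tr\sigma)Id$.

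The loading direction is a matrix $n\in\Sy$ with $|n|=1$, such that
\begin{itemize}
\item[(H1)] $\ip n{\zeta\otimes\zeta}<0$ for some $\zeta\in\R^2$,
\item[(H2)] $\det n\ne0$.
\end{itemize}
Examples are uniaxial compression, $n=-\mathrm{diag}(2,-1)/\sqrt6$, equibiaxial compression, $n=-Id/\sqrt6$, and pure shear. We set
$$f_n:=\ip fn,\qquad \Pi f:=f-f_nn,\qquad G(v):=-\int_\omega\ip n{\nabla v\otimes\nabla v}\,dx'.$$
By (H1), $G(v)>0$ for suitable $v\in C_c^\infty(\omega)$ oscillating in the direction $\zeta$. By (H2), $\Pi(\zeta\otimes\zeta)\neq0$ for all $\zeta\ne0$. Hence Plancherel's theorem gives
\begin{equation}\label{ell}
\|\nabla^2v\|\le C\|\Pi\nabla^2v\|\quad\text{for every }v\in W^{2,2}_0(\omega).
\end{equation}
For the same reason, if the extension by zero of $v\in W^{1,2}_0(\omega)$ satisfies $\Pi\nabla^2v\in L^2(\R^2)$, then $v\in W^{2,2}(\R^2)$, and so $v\in W^{2,2}_0(\omega)$.

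Given $r,k>0$, for $t\ge0$ we define
$$\lambda(t):=r+kt,\qquad U(t):=\lambda(t)\C^{-1}n+tn,$$
and we write the in-plane displacement as $u=U(t)x'+w$. A state is a triple
$$z=(w,v,p)\in\mathcal A:=W^{1,2}_0(\omega;\R^2)\times W^{2,2}_0(\omega)\times L^2(\Omega;\Sy).$$
Its elastic strain, stress and energy at time $t$ are
\begin{gather*}
e:=U(t)+\sym\nabla w+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v-p,\qquad\sigma:=\C e,\\
E(t,z):=\frac12\int_\Omega\big(\ip{\C e}e+k|p|^2\big)\,dx .
\end{gather*}
The flat state $(0,0,tn)$ has stress $\lambda(t)n$ and solves the equations of both theories. Time $t=0$ corresponds to first yield.

\smallskip\noindent{\bf Quasistatic evolutions}\\
We fix a \emph{shape} $(v_0,\rho)\in W^{2,2}_0(\omega)\times L^2(\omega;\Sy)$. The imperfection of size $\xi\in(0,1)$ is the initial condition
\begin{equation}\label{init}
z(0)=(0,\ \xi v_0,\ \xi x_3\rho).
\end{equation}
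The choice $\rho=-\nabla^2v_0$ describes a plate with permanent deflection $\xi v_0$.

\begin{defin}
An \emph{evolution} is a map $z:[0,T]\to\mathcal A$, with $\sup_t\|\nabla v(t)\|<\infty$, that satisfies \eqref{init} and the following conditions.
\begin{itemize}
\item[(ev1)] For a.e.\ $t$ one has $|\sigma(t)-kp(t)|\le r$ a.e.\ in $\Omega$.
\item[(ev2)] The power $s\mapsto\int_\Omega\ip{\sigma(s)}{\dot U}\,dx$ is integrable, and for every $t$
$$E(t,z(t))+r\,\mathrm{Var}(p;0,t)\le E(0,z(0))+\int_0^t\!\!\int_\Omega\ip\sigma{\dot U}\,dx\,ds,$$
where the variation is computed in $L^1(\Omega;\Sy)$.
\item[(ev3)] For a.e.\ $t$ and every $\psi\in C_c^\infty(\omega)$,
$$\int_\Omega\ip{\sigma(t)}{\sym(\nabla v(t)\otimes\nabla\psi)-x_3\nabla^2\psi}\,dx=0 .$$
\end{itemize}
\end{defin}

\begin{oss}
The definition is deliberately weak: jumps are allowed, and in-plane equilibrium will not be needed. It includes the absolutely continuous solutions of the equilibrium equations and the flow rule. It also includes the globally stable (energetic) evolutions considered in \cite{D2}, with the whole boundary clamped. In \cite{D1,D2} the plastic strain has two further entries $p_{13},p_{23}$. If they vanish initially, discarding them preserves (ev1)--(ev3). We do not use the convergence theorem of \cite{D2}, which is stated for partially clamped plates.
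\end{oss}

\noindent{\bf The two classical loads}\\
For $k\ge0$ and $m\in(0,\infty]$ we define a symmetric tensor $\C_{k,m}$ and a number $\Lambda_k(m)$ by
\begin{gather*}
\ip{\C_{k,m}f}f:=\min_{q\in\Sy}\big\{\ip{\C(f-q)}{f-q}+k|q|^2+m|\Pi q|^2\big\},\\
\Lambda_k(m):=\min\Big\{\frac1{12}\int_\omega\ip{\C_{k,m}\nabla^2v}{\nabla^2v}\,dx':\ v\in W^{2,2}_0(\omega),\ G(v)=1\Big\}.
\end{gather*}
For $m=\infty$ the first minimum is taken over $\Pi q=0$.

At the flat state, the tangent modulus of flow theory is $\C_{k,\infty}$, since plastic increments are parallel to $n$. The tangent modulus of deformation theory is $\C_{k,r/t}$, since the Hessian of $r|p|$ at $p=tn$ is $(r/t)\Pi$. The classical bifurcation loads are therefore
$$\lambda_F(k):=\Lambda_k(\infty)\qquad\text{and}\qquad\lambda_H(k):=r+kt_H(k),$$
where $t_H(k)$ solves $r+kt=\Lambda_k(r/t)$.

The tensor $\T:=\C_{0,\infty}$ has kernel $\R n$ and is positive definite on $n^\perp$. It satisfies $\T\le\C$, and $\T f=\C f$ whenever $\C f\perp n$. Moreover $\C_{0,m}=m\T(m+\T)^{-1}$. By \eqref{ell}, $\Lambda_k(m)$ is positive, and continuous on $[0,\infty)\times(0,\infty]$. It is nondecreasing in both variables, and $\Lambda_0$ is strictly increasing. We assume throughout that buckling takes place in the plastic range:
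\begin{itemize}
\item[(H3)] $r<\lambda_F:=\Lambda_0(\infty)$.
\end{itemize}
If $c$ is the least positive eigenvalue of $\T$, then $\Lambda_0(m)\le\lambda_Fm/(m+c)$. Hence we can define a continuous increasing function $\mu:(0,\lambda_F)\to(0,\infty)$ by
\begin{equation}\label{defmu}
\Lambda_0(r\mu(\lambda))=\lambda .
\end{equation}
It satisfies $r\mu(\lambda)\ge c\lambda/(\lambda_F-\lambda)$, so that $\int_r^{\lambda_F}\mu\,d\lambda=\infty$. By monotonicity and continuity, $t_H(k)$ is well defined, and as $k\to0$
\begin{equation}\label{classical}
t_H(k)\to t_H:=\frac1{\mu(r)},\qquad\lambda_H(k)\to r,\qquad\lambda_F(k)\to\lambda_F .
\end{equation}

\noindent{\bf The linearized problem}\\
Let $\Hh:=L^2(\omega;n^\perp)$, with scalar product $(\theta,\zeta):=\frac1{12}\int_\omega\ip\theta\zeta\,dx'$ and norm $|\cdot|_\Hh$. For $0\le\lambda<\lambda_F$, $v\in W_0^{2,2}(\omega)$ and $\theta\in\Hh$ we set
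$$\E_\lambda(v,\theta):=\frac1{24}\int_\omega\ip{\T(\nabla^2v+\theta)}{\nabla^2v+\theta}\,dx'-\frac\lambda2G(v).$$
By \eqref{ell} and the definition of $\lambda_F$, this functional is uniformly convex in $v$. We denote its minimizer by $v_\theta$, leaving $\lambda$ understood, and its minimum by $F_\lambda(\theta)$. Then
$$F_\lambda(\theta)=-\frac r2(A_\lambda\theta,\theta),\qquad\text{where}\quad rA_\lambda\theta:=-\T(\nabla^2v_\theta+\theta).$$
The operator $A_\lambda$ is bounded, self-adjoint and norm continuous in $\lambda$. We have $A_0\le0$, and $A_\lambda-A_0$ is compact because $W^{2,2}_0$ embeds compactly in $W^{1,2}_0$. So the positive spectrum of $A_\lambda$ consists of eigenvalues of finite multiplicity, which can accumulate only at $0$.

Let $m>0$. Minimizing first in $\theta$, we see that $\E_\lambda(v,\theta)+\frac m2|\theta|_\Hh^2$ is nonnegative if and only if $\lambda\le\Lambda_0(m)$. Hence, for $\lambda>0$,
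\begin{equation}\label{top}
\mu(\lambda)\text{ is the largest eigenvalue of }A_\lambda .
\end{equation}

We fix $\lambda_1\in(r,\lambda_F)$. The next estimates are uniform for $\lambda\in[r,\lambda_1]$. By uniform convexity,
\begin{equation}\label{coer}
\|\nabla(v-v_\theta)\|^2\le C\big(\E_\lambda(v,\theta)-F_\lambda(\theta)\big).
\end{equation}
For $\beta>0$, let $\Hh_\lambda^\beta$ be the spectral subspace of $A_\lambda$ for $[\beta,\infty)$. On this subspace $r\beta|\theta|^2_\Hh\le-2F_\lambda(\theta)\le\lambda G(v_\theta)$. Thus there are $0<c_1\le c_2$, depending on $\beta$, with
\begin{equation}\label{equiv}
c_1|\theta|_\Hh\le\|\nabla v_\theta\|\le c_2|\theta|_\Hh\quad\text{for every }\theta\in\Hh_\lambda^\beta .
\end{equation}

Finally, to the shape $(v_0,\rho)$ we associate $\theta_0:=\Pi\rho$ and the numbers
\begin{equation}\label{shape}
\E^0:=\frac1{24}\int_\omega\ip{\C(\nabla^2v_0+\rho)}{\nabla^2v_0+\rho}\,dx'-\frac r2G(v_0),\qquad X_0:=\E^0-F_r(\theta_0)\ge0 .
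\end{equation}

\noindent{\bf The relative energy}\\
We measure the deviation from the flat state by
$$q:=p-tn,\qquad\theta:=\Pi q,\qquad d:=e-\lambda(t)\C^{-1}n,\qquad\eta:=\C d-kq=\sigma-kp-rn .$$
These quantities satisfy
\begin{equation}\label{kin}
d+q=\sym\nabla w+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v .
\end{equation}
Taking the first moment and the mean of \eqref{kin} gives
\begin{gather}
\Pi\nabla^2v=-\Pi\hat d-\hat\theta,\label{mom}\\
\int_\Omega q_n\,dx=-\frac12G(v)-\int_\Omega d_n\,dx .\label{mean}
\end{gather}
We define
\begin{align*}
\Phi(t)&:=\frac12\int_\Omega\big(\ip{\C d}d+k|q|^2\big)\,dx-\frac{\lambda(t)}2G(v),\\
D(t)&:=r\,\mathrm{Var}(p;0,t)-r\int_\Omega(p_n(t)-p_n(0))\,dx,\\
y(t)&:=-\int_\Omega\ip{\C d}{\dot U}\,dx=-\int_\Omega\eta_n\,dx+\frac k2G(v),
\end{align*}
where the last equality follows from \eqref{mean}.

Let $\bar E(t)$ be the energy of the flat state. Expanding the squares and using \eqref{mean}, we find
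$$E=\bar E+\Phi-r\int_\Omega q_n\,dx,\qquad\int_\Omega\ip\sigma{\dot U}\,dx=\frac{d\bar E}{dt}+r|\omega|-y .$$
Therefore (ev2) is equivalent to
\begin{equation}\label{rel}
\Phi(t)+D(t)+\int_0^ty\,ds\le\Phi(0)=\xi^2\big(\E^0+O(k+\xi^2)\big).
\end{equation}
Condition (ev1) says $|rn+\eta|\le r$, that is,
\begin{equation}\label{yield}
-\eta_n\ge\frac{|\eta|^2}{2r}.
\end{equation}

Given $s\le t$, we introduce the nonnegative functions
$$\ell:=|p(t)-p(s)|-(p(t)-p(s))_n,\qquad g:=|p(t)-p(s)|+(p(t)-p(s))_n .$$
They satisfy
\begin{gather}
|\theta(t)-\theta(s)|^2=\ell g,\qquad r\int_\Omega\ell\,dx\le D(t)-D(s),\label{lg}\\
g=\ell+2(t-s)+2(q_n(t)-q_n(s)).\label{gform}
\end{gather}
In particular $D$ is nonnegative and nondecreasing. The \emph{amplitude} of $z$ is the nondecreasing function
$$a(t):=\xi+\sup_{s\le t}\|\nabla v(s)\| .$$

\section{Compactness results and linearization}\label{comp}
In this section and the next one, $k\le1$ and all time intervals $[0,T]$ satisfy $\lambda(T)\le\lambda_1$. Constants $C$ depend on $\omega,\C,n,r,\lambda_1$. Constants $C'$ may also depend on the shape and on the auxiliary parameters in the statements. None of them depends on $k$ or $\xi$.

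Uniformly in $k$, we control $\theta$ only in $L^1$. We first show that this is enough.

\begin{lem}\label{sob}
\emph{(i)} Let $(v_j)\subset W^{2,2}_0(\omega)$ satisfy, for some $K$ and every disc $S\subset\R^2$,
\begin{equation}\label{noatom}
\limsup_{j\to\infty}\int_{S\cap\omega}|\Pi\nabla^2v_j|\,dx'\le K|S|^{1/2}.
\end{equation}
Then $(v_j)$ is precompact in $W^{1,2}_0(\omega)$.

\emph{(ii)} Let $\lambda_2:=(\lambda_1+\lambda_F)/2$. If $v\in W^{2,2}_0(\omega)$ and $d,\theta\in L^2(\Omega;\Sy)$ satisfy \eqref{mom}, then
\begin{gather}
\|\nabla v\|\le C(\|d\|+\|\theta\|_1),\label{sob1}\\
\lambda_2G(v)\le\int_\Omega\ip{\C d}d\,dx+C\|\theta\|_1^2 .\label{sob2}
\end{gather}
\end{lem}
\begin{proof}
We use \cite[Theorem 1.3]{VS} in the following form. Let $L(\nabla)$ be a homogeneous second order operator with constant coefficients on $\R^2$. If $L(\zeta)$ is injective for $\zeta\ne0$ and $\bigcap_{\zeta\neq0}\mathrm{range}\,L(\zeta)=\{0\}$, then $\|\nabla v\|\le C\|L(\nabla)v\|_1$ for $v\in C_c^\infty(\R^2)$.

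The matrices $\Pi(\zeta\otimes\zeta)$, $\zeta\neq0$, are nonzero and span the plane $n^\perp$. So the theorem applies to $\Pi\nabla^2$, and
\begin{equation}\label{vs}
\|\nabla v\|\le C\|\Pi\nabla^2v\|_1\quad\text{for every }v\in W^{2,2}_0(\omega).
\end{equation}
This gives \eqref{sob1}.

To prove (i) we localize \eqref{vs}, as in Lions' concentration-compactness method. The sequence $\Pi\nabla^2v_j$ is bounded in $L^1$. By ellipticity, $\nabla v_j$ is its convolution with a kernel that is homogeneous of degree $-1$ and smooth away from $0$, hence locally integrable. So a subsequence of $(v_j)$ converges in $W^{1,1}(\omega)$.

Let $(\chi_i)$ be a finite smooth partition of unity on $\overline\omega$, subordinate to discs $S_i$ of radius $\varrho$ with bounded overlap. Put $V:=v_j-v_l$ and
$$Y_i:=\|\Pi\nabla^2(\chi_iV)\|_1\le\int_{S_i\cap\omega}|\Pi\nabla^2V|\,dx'+C_\varrho\|V\|_{W^{1,1}} .$$
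By \eqref{vs}, $\|\nabla V\|^2\le C\sum_iY_i^2\le C(\max_iY_i)\sum_iY_i$. By \eqref{noatom}, the upper limit of this expression as $j,l\to\infty$ is at most $CK^2\varrho$. Letting $\varrho\to0$ proves (i).

Suppose that \eqref{sob2} fails. Since \eqref{mom} is linear, there are triples with
$$1=\lambda_2G(v_j)>\int_\Omega\ip{\C d_j}{d_j}\,dx+j\|\theta_j\|_1^2 .$$
They satisfy \eqref{noatom}. Along a subsequence, $d_j\deb d$ in $L^2$ and $v_j\to V$ in $W^{1,2}_0$. After extension by zero, $\Pi\nabla^2V=-\Pi\hat d$ in $\R^2$, so $V\in W^{2,2}_0(\omega)$. Then
$$\frac{\lambda_F}{\lambda_2}=\lambda_FG(V)\le\frac1{12}\int_\omega\ip{\T\hat d}{\hat d}\,dx'\le1,$$
a contradiction.
\end{proof}

We have no smallness of the normal component $q_n$ in $L^1$, because the flow might concentrate in bands. The boundary condition nevertheless makes it weakly small.

\begin{lem}\label{normal}
For every polynomial $\varphi$ on $\R^3$ there is $C_\varphi$ such that every state satisfies
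$$\Big|\int_\Omega\varphi\,q_n\,dx\Big|\le C_\varphi\big(\|\theta\|_1+\|d\|+\|\nabla v\|+\|\nabla v\|^2\big).$$
\end{lem}
\begin{proof}
We insert \eqref{kin}. The terms with $d$ and $\nabla v\otimes\nabla v$ are estimated directly, and the one with $\nabla^2v$ after one integration by parts. There remains $\int_\omega\bar\varphi\,(\sym\nabla w)_n\,dx'$, where $\bar\varphi$ is the mean of $\varphi$ in $x_3$.

A nonzero differential operator with constant coefficients maps the polynomials onto themselves. So there is a polynomial $\Psi$ with $n:\cof\nabla^2\Psi=\bar\varphi$. Since $\cof\nabla^2\Psi$ is divergence free and $w\in W^{1,2}_0$,
$$\int_\omega\bar\varphi\,(\sym\nabla w)_n\,dx'=-\int_\omega\Pi(\sym\nabla w):\cof\nabla^2\Psi\,dx'.$$
Averaging \eqref{kin} in $x_3$ gives $\|\Pi\,\sym\nabla w\|_1\le C(\|\theta\|_1+\|d\|+\|\nabla v\|^2)$, which concludes the proof.
\end{proof}

The next lemma contains the a priori estimates, and shows that a small amplitude cannot jump to a much larger one.

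\begin{lem}\label{apriori}
Let $z$ satisfy all the requirements for an evolution on $[0,T]$, except possibly \emph{(ev3)}. Assume that, for some $t_0\le T$, $\beta>0$ and $B\le1$,
\begin{equation}\label{history}
a(t)\le Be^{-\beta(t_0-t)}\quad\text{for }t\in[0,t_0].
\end{equation}

\emph{(i)} For $0\le s\le t\le t_0$ with $t-s\le1$,
\begin{gather}
\|d(t)\|^2+k\|q(t)\|^2+D(t)+\|\theta(t)\|_1^2\le C'B^2e^{-2\beta(t_0-t)},\label{ap1}\\
\|\theta(t)-\theta(s)\|_1\le C'Be^{-\beta(t_0-t)}(t-s+B)^{1/2}.\label{ap2}
\end{gather}

\emph{(ii)} There are $h,\delta_1\in(0,1)$, depending only on $\omega,\C,n,r,\lambda_1$, with the following property. If $t_1:=\min\{t_0+h,T\}$ and $\|\nabla v\|\le\delta_1$ on $[0,t_1]$, then $a(t_1)\le C'B$.

\emph{(iii)} There are $r_0,c_0\in(0,1)$, depending only on $\omega,\C,n$, with the following property. If $k\le r\le r_0$, $\lambda_1\le(1+c_0)r$ and $B\le1/C'$, then $a(t_1)\le C'B$, with no smallness assumption on $[t_0,t_1]$.
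\end{lem}
\begin{proof}
We write $C_0$ for constants depending only on $\omega,\C,n$. By \eqref{yield}, $y\ge-C_0k\|\nabla v\|^2$ almost everywhere. So \eqref{rel} gives
\begin{equation}\label{basic}
\frac12\int_\Omega\big(\ip{\C d}d+k|q|^2\big)dx+D(t)\le\frac{\lambda(t)}2G(v(t))+C'\xi^2+C_0k\int_0^t\sup_{[0,s]}\|\nabla v\|^2\,ds .
\end{equation}
By \eqref{lg}, \eqref{gform} and \eqref{mean},
\begin{equation}\label{incr}
\|\theta(t)-\theta(s)\|_1^2\le CD(t)\Big(D(t)+t-s+\sum_{\tau\in\{s,t\}}\big(\|d(\tau)\|+\|\nabla v(\tau)\|^2\big)\Big).
\end{equation}
The bounds on $d,q,D$ in \eqref{ap1} follow from \eqref{basic}. Then \eqref{incr} gives \eqref{ap2}. The bound on $\theta$ follows by summing \eqref{ap2} over unit intervals, since $\|\theta(0)\|_1\le C'\xi\le C'Be^{-\beta t_0}$. This proves (i).

Now let $b:=\sup_{[0,t_1]}\|\nabla v\|$ and $t\in[t_0,t_1]$. The last two terms in \eqref{basic} are bounded by $C'B^2+C_0khb^2$.

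For (ii) we may assume that this term $C'B^2$ is at most $b^2$, as otherwise there is nothing to prove. Then $\|d\|^2+D\le Cb^2$ on $[t_0,t_1]$. Since $b\le\delta_1$, \eqref{ap1} and \eqref{incr} give
$$\|\theta(t)\|_1^2\le C'B^2+C(h+\delta_1)b^2 .$$
We insert \eqref{sob2} in \eqref{basic} and use $\lambda(t)\le\lambda_1<\lambda_2$. This gives the same bound for $\|d(t)\|^2$. By \eqref{sob1}, $b^2\le C'B^2+C(h+\delta_1)b^2$. It is now enough to choose $h$ and $\delta_1$ small. We also require $h\le r$.

For (iii) we take $B$ so small that the terms of size $C'B$ arising from time $t_0$ are at most $r^2$. Let $\Gamma:=\|p(t)-p(t_0)\|_1$. By \eqref{lg} and \eqref{mean},
$$D(t)\ge r\Gamma+\frac r2G(v(t))-C_0r\|d(t)\|-C_0r^2 .$$
Since $0\le\lambda(t)-r\le c_0r$ and $kh\le r^2$, inequality \eqref{basic} yields
$$\|d(t)\|^2+r\Gamma\le C_0c_0r\|\nabla v(t)\|^2+C_0r^2(1+b^2).$$
The trace of \eqref{kin} gives $\frac12\|\nabla v\|^2=\int_\Omega\tr(d+q)\,dx$. Subtracting this identity at the times $t$ and $t_0$, we get
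$$\|\nabla v(t)\|^2\le C_0(\|d(t)\|+\Gamma+r).$$
For small $c_0$ the last two inequalities imply $\|d(t)\|+\Gamma\le C_0r(1+b^2)$, and then $b^2\le C_0r(1+b^2)$. If $r_0$ is small, it follows that $b\le1$ and $\Gamma\le C_0r$.

As $\int_\Omega g\le2\Gamma$, \eqref{lg} now gives $\|\theta(t)-\theta(t_0)\|_1^2\le C_0D(t)$. By \eqref{sob1}, whose constant does not depend on $r$, and by \eqref{basic},
$$\|\nabla v(t)\|^2\le C_0(\|d(t)\|^2+D(t))+C'B^2\le C_0rb^2+C'B^2 .$$
Decreasing $r_0$ once more, we conclude that $b\le C'B$.
\end{proof}

We come to the linearization theorem. It allows time intervals of diverging length and requires no relation between $k$ and the amplitude.

\begin{teo}\label{lin}
Let $z_j$ be evolutions on $[0,T_j]$, with parameters $k_j\to0$ and $\xi_j$. Assume that, for some $K,\beta>0$ and positive numbers $b_j\to0$,
$$a_j(t)\le Kb_je^{-\beta(T_j-t)}\quad\text{for }t\in[0,T_j].$$
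Assume also that $T_j\to T\in[0,\infty]$, $r+k_jT_j\to\lambda$ and $\xi_j/b_j\to\kappa$. Thus $\lambda=r$ if $T<\infty$, and $\kappa=0$ if $T=\infty$. Let $I:=[-T,0]\cap\R$.

Then, along a subsequence, there is $\Theta\in W^{1,2}(I;\Hh)$ with $|\Theta(t)|_\Hh\le C'e^{\beta t}$, and with $\Theta(-T)=\kappa\theta_0$ if $T<\infty$, such that the following holds. If $t_j\in[-T_j,0]$ and $t_j\to t\in I$, the sequence $v_j(T_j+t_j)/b_j$ is precompact in $W^{1,2}_0(\omega)$. Each cluster point $V$ belongs to $W^{2,2}_0(\omega)$ and satisfies
\begin{equation}\label{degiorgi}
\E_\lambda(V,\Theta(t))-F_\lambda(\Theta(t))+\frac r2\int_{-T}^t|\dot\Theta-A_\lambda\Theta|_\Hh^2\,ds\le\kappa^2X_0 .
\end{equation}
In particular:
\begin{itemize}
\item[(a)] if $T<\infty$ and $\kappa=0$, then $a_j(T_j)/b_j\to0$;
\item[(b)] if $T=\infty$, then $\Theta(t)=e^{tA_\lambda}\Theta(0)$ with $\Theta(0)\in\Hh_\lambda^\beta$, and for every $t\le0$
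$$\frac{a_j(T_j+t)}{b_j}\to\sup_{s\le t}\|\nabla v_{\Theta(s)}\| .$$
\end{itemize}
\end{teo}
\begin{proof}
We translate time so that $z_j$ is defined on $[-T_j,0]$. Lemma \ref{apriori}(i) applies with $B=Kb_j$.

\emph{Step 1: the limit of the plastic strains.}
Let $\Theta_j:=\hat\theta_j/b_j$, extended as a constant for $t<-T_j$. By \eqref{ap1} and \eqref{ap2},
$$\|\Theta_j(t)\|_1\le C'e^{\beta t}\quad(t\ge-T_j),\qquad\|\Theta_j(t)-\Theta_j(s)\|_1\le C'(|t-s|+b_j)^{1/2}.$$
By the Arzel\`a--Ascoli argument there are a subsequence and measures $\Theta(t)$ on $\overline\omega$ such that $\Theta_j(t_j)\to\Theta(t)$ weakly$^*$ whenever $t_j\to t\in I$. If $T<\infty$ we have $\Theta(-T)=\kappa\theta_0$. Otherwise $\Theta(t)\to0$ in total variation as $t\to-\infty$.

\emph{Step 2: the dissipation.}
Let $s_j\le t_j$ in $[-T_j,0]$ converge to $s\le t$, and let $\ell_j,g_j$ be the corresponding functions in \eqref{lg}. By \eqref{gform}, \eqref{ap1} and Lemma \ref{normal}, $\int_\Omega\varphi g_j\to2(t-s)\int_\Omega\varphi$ for every polynomial $\varphi$. Since $g_j\ge0$, it follows that
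\begin{equation}\label{uniform}
g_j\to2(t-s)\quad\text{weakly$^*$ as measures on }\overline\Omega .
\end{equation}
For $\zeta\in C(\overline\omega;n^\perp)$, \eqref{lg} and Young's inequality give
$$\frac1{b_j}\int_\Omega\ip{\theta_j(t_j)-\theta_j(s_j)}{x_3\zeta}\,dx\le\frac{D_j(t_j)-D_j(s_j)}{b_j^2}+\frac1{4r}\int_\Omega g_jx_3^2|\zeta|^2\,dx .$$
The last term tends to $\frac{t-s}{2r}|\zeta|_\Hh^2$. Let $s<t$. Passing to the limit and optimizing in $\zeta$, we find that $\Theta(t)-\Theta(s)\in\Hh$ and
$$\frac r2\,\frac{|\Theta(t)-\Theta(s)|_\Hh^2}{t-s}\le\liminf_{j\to\infty}\frac{D_j(t_j)-D_j(s_j)}{b_j^2}.$$
We sum this inequality over partitions and use Step 1. This shows that $\Theta\in W^{1,2}(I;\Hh)$, that $|\Theta(t)|_\Hh\le C'e^{\beta t}$, and that
\begin{equation}\label{lsc1}
\frac r2\int_{-T}^t|\dot\Theta|_\Hh^2\,ds\le\liminf_{j\to\infty}\frac{D_j(t_j)}{b_j^2}\le C'e^{2\beta t}.
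\end{equation}

\emph{Step 3: the deflections.}
Let $S$ be a disc, and let $s_j,t_j$ be as in Step 2, with $t-s\le1$. By \eqref{lg}, \eqref{uniform} and the Cauchy--Schwarz inequality,
$$\limsup_{j\to\infty}\int_{S\cap\omega}|\Theta_j(t_j)-\Theta_j(s_j)|\,dx'\le C'e^{\beta t}|S|^{1/2}.$$
We add these estimates, going backwards from $t_j$ by steps of length at most one. If $T<\infty$ we reach $\Theta_j(-T_j)$, which is bounded in $L^2$. If $T=\infty$, the remainder after $N$ unit steps is at most $C'e^{-\beta N}$ in $L^1$. In both cases
$$\limsup_{j\to\infty}\int_{S\cap\omega}|\Theta_j(t_j)|\,dx'\le C'|S|^{1/2}.$$

Since $d_j(t_j)/b_j$ is bounded in $L^2$, \eqref{mom} shows that $v_j(t_j)/b_j$ satisfies \eqref{noatom}. It is therefore precompact in $W^{1,2}_0$. Consider a further subsequence along which $v_j(t_j)/b_j\to V$ and $d_j(t_j)/b_j\deb d$ in $L^2$. After extension by zero,
\begin{equation}\label{momlim}
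\Pi\nabla^2V=-\Pi\hat d-\Theta(t)\quad\text{in }\R^2 .
\end{equation}
Hence $V\in W^{2,2}_0(\omega)$. Using $\C\ge\T$ and the continuity of $G$ on $W^{1,2}_0$, along this subsequence we obtain
\begin{equation}\label{lsc2}
\E_\lambda(V,\Theta(t))\le\liminf_{j\to\infty}\frac{\Phi_j(t_j)}{b_j^2}.
\end{equation}

\emph{Step 4: the stresses.}
We claim that for a.e.\ $t\in I$
\begin{equation}\label{lsc3}
\frac r2|A_\lambda\Theta(t)|_\Hh^2\le\liminf_{j\to\infty}\frac{y_j(t)}{b_j^2}.
\end{equation}
Fix an interior point $t$ at which (ev1) and (ev3) hold for all large $j$. We may assume that the right-hand side is a finite limit, and that $V$ and $d$ are as in Step 3 with $t_j=t$.

We have $y_j=-\int_\Omega(\eta_j)_n\,dx+o(b_j^2)$ and $(\eta_j)_n\le0$. Hence $(\eta_j)_n/b_j\to0$ in $L^1$. By \eqref{ap1}, $k_jq_j/b_j\to0$ in $L^2$, so $\eta_j/b_j\deb\C d$. It follows that $\C d\perp n$, and therefore $\C d=\T d$. By \eqref{momlim},
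$$\C\hat d=-\T(\nabla^2V+\Theta(t)).$$

Next we divide (ev3) by $b_j$, writing $\sigma_j=\lambda_jn+\C d_j$ with $\lambda_j\to\lambda$. The term containing both $d_j$ and $\nabla v_j$ vanishes in the limit, and we get
$$\lambda\int_\omega\ip n{\sym(\nabla V\otimes\nabla\psi)}\,dx'+\frac1{12}\int_\omega\ip{\T(\nabla^2V+\Theta(t))}{\nabla^2\psi}\,dx'=0 .$$
This is the Euler--Lagrange equation of $\E_\lambda(\cdot,\Theta(t))$. So $V=v_{\Theta(t)}$ and $\C\hat d=rA_\lambda\Theta(t)$. By \eqref{yield}, the limit of $y_j/b_j^2$ is at least $\frac1{2r}\|\C d\|^2\ge\frac1{2r}|\C\hat d|_\Hh^2$. This is \eqref{lsc3}.

\emph{Step 5: conclusion.}
We divide \eqref{rel} at time $t_j$ by $b_j^2$. Fatou's lemma applies, because $y_j(s)/b_j^2\ge-C'k_je^{2\beta s}$. By \eqref{lsc1}, \eqref{lsc2} and \eqref{lsc3},
$$\E_\lambda(V,\Theta(t))+\frac r2\int_{-T}^t\big(|\dot\Theta|_\Hh^2+|A_\lambda\Theta|_\Hh^2\big)\,ds\le\kappa^2\E^0 .$$
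On the other hand, the chain rule gives
$$F_\lambda(\Theta(t))+r\int_{-T}^t(A_\lambda\Theta,\dot\Theta)\,ds=\kappa^2F_r(\theta_0).$$
Subtracting, we obtain \eqref{degiorgi}.

Let $\kappa=0$. Then $\dot\Theta=A_\lambda\Theta$, and $v_j(t_j)/b_j\to v_{\Theta(t)}$ for every sequence $t_j\to t$. So the convergence is locally uniform in time. If $T<\infty$, then $\Theta=0$, which gives (a). If $T=\infty$, the bound $|e^{tA_\lambda}\Theta(0)|_\Hh\le C'e^{\beta t}$ for $t\le0$ forces $\Theta(0)\in\Hh_\lambda^\beta$. The convergence of the amplitudes in (b) follows from the locally uniform convergence and the exponential bound on $a_j$.
\end{proof}

\section{Growth of the imperfections}\label{grow}
We now estimate the amplitude on arbitrarily long time intervals. We first show that no imperfection grows faster than the rate $\mu$.

\begin{teo}\label{upper}
For every $\gamma>0$ there are $M,\delta'>0$ with the following property. Let $k\le\delta'$, and let $z$ be an evolution with $\|\nabla v\|\le\delta_1$ on $[0,T]$. Then
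$$a(t)\le B(t):=M\xi\exp\int_0^t\big(\mu(\lambda(s))+\gamma\big)\,ds$$
for every $t\in[0,T]$ such that $B(t)\le\delta'$.
\end{teo}
\begin{proof}
Suppose that the statement fails for $M=j$ and $\delta'=1/j$, for every $j$. We obtain evolutions $z_j$, with $k_j\to0$, and times $T_j$ such that
$$a_j(T_j)>b_j:=B_j(T_j),\qquad b_j\le1/j .$$
We may choose $T_j$ within $h/2$ of the infimum of the times at which $a_j>B_j$. For large $j$ we have $a_j(0)\le B_j(0)$. Hence $a_j\le B_j$ on $[0,t_0]$, where $t_0:=\max\{T_j-h,0\}$. Lemma \ref{apriori}(ii) gives
\begin{equation}\label{record}
a_j\le C'B_j\quad\text{on }[0,T_j].
\end{equation}

Along a subsequence, Theorem \ref{lin} applies with $\beta=\gamma$ and $\kappa=0$. Since $a_j(T_j)>b_j$, we are in case (b), and $\Theta(0)\ne0$. By \eqref{record} and \eqref{equiv}, $|\Theta(t)|_\Hh\le C'e^{(\mu(\lambda)+\gamma)t}$ for $t\le0$. Then \eqref{top} yields
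$$|\Theta(0)|_\Hh\le e^{-\mu(\lambda)t}|\Theta(t)|_\Hh\le C'e^{\gamma t}.$$
Letting $t\to-\infty$ gives a contradiction.
\end{proof}

For the lower bound, let $\mu_i$ be the positive eigenvalues of $A_r$, repeated according to multiplicity, with orthonormal eigenvectors $\phi_i$. We call a continuous function $\beta:[r,\lambda_1]\to(0,\infty)$ \emph{admissible} if, for every $\lambda$, $\beta(\lambda)$ is not an eigenvalue of $A_\lambda$, and if
\begin{equation}\label{adm}
r\sum_{\mu_i>\beta(r)}\mu_i(\theta_0,\phi_i)^2>X_0 .
\end{equation}

\begin{teo}\label{lower}
Let $\beta$ be admissible. There are $c_\beta,\delta_\beta\in(0,1)$ with the following property. If $k\le\delta_\beta$ and $z$ is an evolution on $[0,T]$ with $a(T)\le\delta_\beta$, then
$$a(t)\ge c_\beta\,a(s)\exp\int_s^t\beta(\lambda(\tau))\,d\tau\quad\text{for }0\le s\le t\le T .$$
\end{teo}
\begin{proof}
By continuity, the distance from $\beta(\lambda)$ to the spectrum of $A_\lambda$ is at least some $\gamma>0$ on $[r,\lambda_1]$. Let $\beta_0:=\min\beta$, and let $c_1,c_2$ be the constants in \eqref{equiv} for $\beta_0$. We fix $L>0$ with
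\begin{equation}\label{defL}
c_1e^{\gamma L}>4c_2 .
\end{equation}

\emph{Step 1: the linear flow with a forcing term.}
Let $f\in L^2(0,\infty;\Hh)$ satisfy $\frac r2\int_0^\infty|f|_\Hh^2\,ds\le X_0$. Let $\Theta$ solve $\dot\Theta=A_r\Theta+f$ with $\Theta(0)=\theta_0$. For the finitely many indices with $\mu_i>\beta(r)$ we set
$$f_i:=\int_0^\infty e^{-\mu_is}(f(s),\phi_i)\,ds,\qquad\Theta^+(t):=\sum_i\big((\theta_0,\phi_i)+f_i\big)e^{\mu_it}\phi_i,\qquad N(t):=|\Theta^+(t)|_\Hh .$$
The Cauchy--Schwarz inequality gives $r\sum_i\mu_if_i^2\le X_0$. By \eqref{adm}, $N(0)$ is therefore bounded below by a positive constant independent of $f$. Moreover,
\begin{equation}\label{Ngrow}
N(t)\ge e^{(\beta(r)+\gamma)(t-s)}N(s)\quad\text{for }t\ge s .
\end{equation}

By Duhamel's formula, $|\Theta(t)-\Theta^+(t)|_\Hh\le C'e^{\beta(r)t}$. Hence, by \eqref{coer} and \eqref{equiv}, every $V$ with $\E_r(V,\Theta(t))-F_r(\Theta(t))\le X_0$ satisfies
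\begin{equation}\label{twosided}
c_1N(t)-C'e^{\beta(r)t}\le1+\|\nabla V\|\le c_2N(t)+C'e^{\beta(r)t}.
\end{equation}
By \eqref{Ngrow} there is $\tau_0>0$, independent of $f$, such that the error term in \eqref{twosided} is at most $c_1N(t)/2$ for $t\ge\tau_0$.

\emph{Step 2: the nonlinear evolution.}
Let $\tau_i:=\tau_0+iL$. Since $a$ is monotone, it suffices to show that, for $\delta_\beta$ small enough,
\begin{equation}\label{claim}
a(\tau_i)\ge a(\tau_{i-1})\exp\int_{\tau_{i-1}}^{\tau_i}\beta(\lambda(s))\,ds\quad\text{whenever }i\ge1\text{ and }\tau_i\le T .
\end{equation}
Suppose not. Then there are evolutions $z_j$ for which \eqref{claim} first fails at some index $i_j$, and such that $k_j\to0$ and $a_j(T_j)\to0$, where $T_j:=\tau_{i_j}$. Up to a subsequence, one of two cases occurs.

Assume first that $T_j=T$ is constant. By Theorem \ref{upper}, $a_j(T)\le C'\xi_j$. So Theorem \ref{lin} applies with $b_j=\xi_j$ and $\kappa=1$. By \eqref{degiorgi} the limit, translated back to $[0,T]$, is as in Step 1, with $f$ extended by zero. Both bounds in \eqref{twosided} hold for all cluster points along all convergent sequences of times, and the upper bound is increasing in $t$. Hence, for $t\in[\tau_0,T]$, all cluster values of $a_j(t)/\xi_j$ lie between $c_1N(t)/2$ and $2c_2N(t)$. By \eqref{Ngrow} and \eqref{defL},
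$$\liminf_{j\to\infty}\frac{a_j(T)}{a_j(T-L)}\ge\frac{c_1}{4c_2}e^{(\beta(r)+\gamma)L}>e^{\beta(r)L}.$$
This contradicts the failure of \eqref{claim}.

Assume now that $T_j\to\infty$, and set $b_j:=a_j(T_j-L)$. Inequality \eqref{claim} holds for $i<i_j$ and fails for $i=i_j$. Together with the monotonicity of $a_j$, this gives
$$a_j(t)\le C'b_j\exp\Big(-\int_t^{T_j}\beta(r+k_js)\,ds\Big)\quad\text{on }[0,T_j].$$
We apply Theorem \ref{lin}(b) with exponent $\beta_0$. By the last estimate and \eqref{equiv}, the limit satisfies $|\Theta(t)|_\Hh\le C'e^{\beta(\lambda)t}$ for $t\le0$. Hence $\Theta(0)\in\Hh_\lambda^{\beta(\lambda)}=\Hh_\lambda^{\beta(\lambda)+\gamma}$.

In particular $|\Theta|_\Hh$ is nondecreasing, so the limit of $a_j(T_j+t)/b_j$ lies between $c_1|\Theta(t)|_\Hh$ and $c_2|\Theta(t)|_\Hh$. For $t=-L$ this limit equals $1$. Therefore
$$\lim_{j\to\infty}\frac{a_j(T_j)}{a_j(T_j-L)}\ge\frac{c_1}{c_2}e^{(\beta(\lambda)+\gamma)L}>e^{\beta(\lambda)L},$$
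which again contradicts the failure of \eqref{claim}.
\end{proof}

\section{Convergence of the buckling loads and characterization of the limit}\label{fin}
Given a threshold $\delta\in(0,\delta_1)$ and an evolution on $[0,T]$, we define the \emph{buckling strain} and the \emph{buckling load} by
$$t_b:=\inf\{t\in[0,T]:\ \|\nabla v(t)\|>\delta\},\qquad\lambda_b:=\lambda(t_b),$$
with $t_b:=T$ if the set is empty. An upper bound for $t_b$ thus says that no evolution can stay below the threshold for longer. We call an evolution \emph{buckled} if
$$\delta<\sup_{[0,T]}\|\nabla v\|\le\delta_1 .$$
The second inequality only excludes a jump to a distant state. For instance, if $\|\nabla v\|$ is continuous in time, starts below $\delta$ and exceeds $\delta$, then a restriction of $z$ is buckled, with the same $t_b$.

In the following theorems $\omega,\C,n,r$ and the shape are fixed, and (H1)--(H3) hold. Limits are taken along arbitrary sequences of parameters $(\xi,k)$ and of corresponding evolutions. The constant $r_0$ is the one in Lemma \ref{apriori}.

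\begin{teo}\label{main1}
Assume that $\E^0<0$. There are $\mu_*>0$ and $0<\delta_0<\delta_1$ such that the following holds for every $\delta\in(0,\delta_0]$, as $\xi\to0$ and $k\log(1/\xi)\to0$.
\begin{itemize}
\item[(i)] All evolutions satisfy $\limsup t_b/\log(1/\xi)\le1/\mu_*$. In particular,
$$\frac{\lambda_b}{\lambda_H(k)}\to1,\qquad\frac{\lambda_b}{\lambda_F(k)}\to\frac r{\lambda_F}<1 .$$
\item[(ii)] Buckled evolutions eventually exist, and all of them satisfy
$$\liminf\frac{t_b}{\log(1/\xi)}\ge t_H .$$
\item[(iii)] If $r\le r_0$, then eventually every evolution that exceeds the threshold has a buckled restriction.
\end{itemize}
\end{teo}

For a permanent deflection, $\rho=-\nabla^2v_0$, we have $\E^0=-\frac r2G(v_0)$. If the plane stress $n+(\tr n)Id$ is negative semidefinite, then $G(v_0)>0$ for all $v_0\neq0$. So under pure compression Theorem \ref{main1} applies to \emph{every} nonzero initial deflection.

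To state the sharp law, let $P$ be the orthogonal projection onto the eigenspace of $A_r$ for $\mu(r)$. We consider the shapes such that
\begin{equation}\label{cone}
r\mu(r)|P\theta_0|_\Hh^2>X_0 .
\end{equation}
They form an open cone in $W^{2,2}_0\times L^2$, and this cone is not empty. Indeed, let $\theta_0$ be an eigenvector for $\mu(r)$, let $v_0=v_{\theta_0}$, and choose $\rho_n$ so that $\C(\nabla^2v_0+\rho)\perp n$. Then $X_0=0$.

\begin{teo}\label{main2}
Assume \eqref{cone}. Let $\nu\in[0,\infty)$, and define $\lambda^\nu\in[r,\lambda_F)$ by
$$\int_r^{\lambda^\nu}\mu(\lambda)\,d\lambda=\nu .$$
If $\nu>0$, assume that the multiplicity of the eigenvalue $\mu(\lambda)$ is constant on $[r,\lambda_1]$ for some $\lambda_1\in(\lambda^\nu,\lambda_F)$.

There are $0<\delta_0<\delta_1$ such that the following holds for every $\delta\in(0,\delta_0]$, as $\xi\to0$ and $k\log(1/\xi)\to\nu$. Buckled evolutions eventually exist, and all of them satisfy
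\begin{equation}\label{law}
\int_0^{t_b}\mu(r+kt)\,dt=(1+o(1))\log\frac1\xi .
\end{equation}
In particular $\lambda_b\to\lambda^\nu$, and if $\nu=0$ then
$$t_b=(1+o(1))\,t_H\log\frac1\xi .$$
\end{teo}

As $\nu$ increases from $0$ to $\infty$, $\lambda^\nu$ increases from the limit $r$ of the Hencky loads to the limit $\lambda_F$ of the bifurcation loads of flow theory.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In the case of Theorem \ref{main1} we put $\nu:=0$. In both cases $k\to0$.

\emph{Step 1: choice of an admissible rate.}
If $\E^0<0$, then
$$X_0<-F_r(\theta_0)\le\frac r2\sum_i\mu_i(\theta_0,\phi_i)^2 .$$
So \eqref{adm} holds with $\beta(r)=\mu_*$, for some $\mu_*>0$ which is not an eigenvalue of $A_r$. The constant function $\beta^*:=\mu_*$ is then admissible if $\lambda_1$ is close to $r$. We also take $\lambda_1\le(1+c_0)r$.

Suppose instead that \eqref{cone} holds. If $\nu>0$, the constant multiplicity gives a uniform spectral gap below $\mu(\lambda)$ on $[r,\lambda_1]$. So $\mu-\gamma$ is admissible there for all small $\gamma>0$. If $\nu=0$, then $\mu-\gamma$ is admissible for all small $\gamma>0$ on a right neighbourhood of $r$ depending on $\gamma$. We let $\beta^*$ be one of these functions, with $\gamma$ small, and we let $[r,\lambda_1]$ be its interval.

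In all cases we have an admissible function $\beta^*$ with
\begin{equation}\label{room}
\int_r^{\lambda_1}\beta^*(\lambda)\,d\lambda>\nu .
\end{equation}
We take $h$ and $\delta_1$ from Lemma \ref{apriori}, and we require $2\delta_0\le\min\{\delta_{\beta^*},\delta_1\}$.

\emph{Step 2: the upper bound.}
We may assume that $a(0)\le\delta$. If $t<t_b$, then $a(t)\le2\delta$. If also $\lambda(t)\le\lambda_1$, Theorem \ref{lower} gives
\begin{equation}\label{ub}
\frac1k\int_r^{\lambda(t)}\beta^*(\lambda)\,d\lambda=\int_0^t\beta^*(\lambda(s))\,ds\le\log\frac1\xi+C'.
\end{equation}
By \eqref{room}, $\limsup\lambda_b<\lambda_1$. So eventually $\lambda(t_b+h)<\lambda_1$, and \eqref{ub} holds for $t=t_b$. In particular $t_b=O(\log(1/\xi))$. Together with \eqref{classical}, this proves Theorem \ref{main1}(i). The argument uses only the restrictions of $z$ to $[0,t]$ with $t<t_b$.

Now let $t_0:=\max\{t_b-h/2,0\}$. Theorem \ref{lower} also shows that
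\begin{equation}\label{hist2}
\text{\eqref{history} holds with }\beta=\min\beta^*\text{ and }B=2\delta/c_{\beta^*}.
\end{equation}
We decrease $\delta_0$ so that this $B$ is as small as Lemma \ref{apriori} requires, and so that the bound $C'B$ in its conclusions is less than $\delta_1$. Since $t_0+h>t_b$, Lemma \ref{apriori}(iii) then gives Theorem \ref{main1}(iii).

\emph{Step 3: existence of buckled evolutions.}
Let $\mathcal A_1:=\{z\in\mathcal A:\|\nabla v\|\le\delta_1\}$, with the weak topology, and let $\lambda(T_1)=\lambda_1$. A state $z\in\mathcal A_1$ is \emph{stable} at time $t$ if
$$E(t,z)\le E(t,\tilde z)+r\|\tilde p-p\|_1\quad\text{for every }\tilde z\in\mathcal A_1 .$$
We use the existence theorem for energetic solutions \cite[Theorem 2.1.6]{MR}. It provides, from any stable initial state, a map on $[0,T_1]$ which is stable at all times and satisfies (ev2) with equality. Its hypotheses hold if:
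\begin{itemize}
\item the sublevels of $E$ are compact and the dissipation distance is lower semicontinuous;
\item $\partial_tE$ is sequentially continuous and $|\partial_tE|$ is bounded by a multiple of $1+E$;
\item stability is preserved when $t_j\to t$ and $z_j\deb z$.
\end{itemize}

Since $k>0$, a bound on $E$ gives $L^2$ bounds on $p$ and $e$. The first moment of $e$ then bounds $\nabla^2v$, and its mean bounds $\sym\nabla w$. Weak convergence in $\mathcal A$ implies $\nabla v_j\to\nabla v$ in $L^4$, so $e$ is weakly continuous. This verifies the first two conditions.

For the third, take a competitor $\tilde z$ with $\|\nabla\tilde v\|<\delta_1$, and test the stability of $z_j$ with $\tilde z_j:=\tilde z+z_j-z$. Then $\tilde p_j-p_j=\tilde p-p$, and the difference of the elastic strains converges strongly in $L^2$. Hence
$$E(t_j,\tilde z_j)-E(t_j,z_j)\to E(t,\tilde z)-E(t,z).$$
The remaining competitors are obtained by approximation.

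We start the energetic solution from a minimizer of $E(0,\cdot)+r\|p-\xi x_3\rho\|_1$ on $\mathcal A_1$, which is stable by the triangle inequality. We then replace its value at $t=0$ by \eqref{init}. The resulting map satisfies (ev2). By stability it satisfies (ev1) and in-plane equilibrium for $t>0$, and it satisfies (ev3) whenever $\|\nabla v(t)\|<\delta_1$.

This map is thus an evolution on $[0,t]$ for every $t<t_b$. By Step 2, $t_b+h<T_1$, so the threshold is exceeded. By \eqref{hist2} and Lemma \ref{apriori}(ii), $a(t_0+h)<\delta_1$. The constraint is therefore inactive on $[0,t_0+h]$, and on this interval the map is a buckled evolution.

\emph{Step 4: the lower bound.}
Let $z$ be buckled and let $\gamma>0$. We apply Theorem \ref{upper} on $[0,\min\{T,t_b+h\}]$. There are times $t\ge t_b$, arbitrarily close to $t_b$, with $a(t)>\delta$. At these times $B(t)>\min\{\delta,\delta'\}$. Hence
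\begin{equation}\label{lb}
\int_0^{t_b}\mu(\lambda(s))\,ds\ge\log\frac1\xi-\gamma t_b-C',
\end{equation}
where $C'$ depends on $\gamma$ and $\delta$. We know that $t_b=O(\log(1/\xi))$, and $\gamma$ is arbitrary. This proves the inequality ``$\ge$'' in \eqref{law}. If $\nu=0$, the integrand tends uniformly to $\mu(r)=1/t_H$. The proof of Theorem \ref{main1} is complete.

\emph{Step 5: the sharp upper bound.}
Assume \eqref{cone}, and let $\beta:=\mu-\gamma$ with $\gamma>0$ small. By Steps 1 and 2, $\beta$ is admissible on an interval that eventually contains $[r,\lambda_b]$. By \eqref{lb}, eventually $t_b>0$. Let
$$t':=\sup\{t<t_b:\ a(t)\le\delta_\beta\}.$$
Theorem \ref{lower} for $\beta$ gives $\int_0^{t'}\beta(\lambda(s))\,ds\le\log(1/\xi)+C'$. On $(t',t_b)$ we have $\delta_\beta<a\le2\delta$, so Theorem \ref{lower} for $\beta^*$ gives $t_b-t'\le C'$. Therefore
$$\int_0^{t_b}\mu(\lambda(s))\,ds\le\log\frac1\xi+\gamma t_b+C'.$$
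Together with \eqref{lb}, this proves \eqref{law}. Multiplying \eqref{law} by $k$ gives \eqref{intro2}, and hence $\lambda_b\to\lambda^\nu$.
\end{proof}

We end with a case in which the law is explicit on every domain.

\begin{teo}
Let the material be isotropic with shear modulus $c_s$, and let $n=-Id/\sqrt6$. Let $b_\omega$ be the first eigenvalue of the problem $\Delta^2v+b\Delta v=0$, $v\in W^{2,2}_0(\omega)$. Then
$$\lambda_F=\frac{c_sb_\omega}{6\sqrt6},\qquad\mu(\lambda)=\frac{2c_s\lambda}{r(\lambda_F-\lambda)},\qquad t_H=\frac{\lambda_F-r}{2c_s},$$
and the multiplicity of $\mu(\lambda)$ does not depend on $\lambda$. Under \eqref{cone}, Theorem \ref{main2} therefore holds for every $\nu\ge0$, with $\lambda^\nu$ determined by
\begin{equation}\label{explicit}
\lambda_F\log\frac{\lambda_F-r}{\lambda_F-\lambda^\nu}-(\lambda^\nu-r)=\frac{r\nu}{2c_s}.
\end{equation}
\end{teo}
\begin{proof}
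Here $n^\perp$ is the space of trace-free matrices, and $\T=2c_s\Pi$. For $v\in W^{2,2}_0(\omega)$ we have $\|\Pi\nabla^2v\|^2=\frac12\|\Delta v\|^2$ and $G(v)=\sqrt{3/2}\,\|\nabla v\|^2$. This gives the value of $\lambda_F$ and the formula
$$\Lambda_0(m)=\frac{\lambda_Fm}{m+2c_s}.$$
It also shows that the minimizers in the definition of $\Lambda_0(m)$ are, for every $m$, the normalized eigenfunctions for $b_\omega$.

The eigenvectors of $A_\lambda$ for $\mu(\lambda)$ correspond to the zeros of the nonnegative form $\E_\lambda(v,\theta)+\frac12r\mu(\lambda)|\theta|_\Hh^2$. At such a zero, each of $v$ and $\theta$ determines the other. So $\mu(\lambda)$ has the same multiplicity as $b_\omega$. The remaining formulas follow from \eqref{defmu} and an integration.
\end{proof}

To see the orders of magnitude, take $r=\lambda_F/3$ and $k=c_s/100$, and insert $\nu=k\log(1/\xi)$ in the asymptotic formula \eqref{explicit}. For $\xi=10^{-3}$ it gives a load about six percent above the Hencky load. To reach $0.9\,\lambda_F$ it requires $\xi\approx10^{-347}$.

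\end{document}
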